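\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\def\R{\mathbb R}\def\E{\mathbb E}\def\Pr{\mathbb P}
\def\H{\mathcal H}\def\V{\mathcal V}\def\K{\mathcal K}
\def\C{\mathcal C}\def\P{\mathcal P}\def\S{\mathcal S}
\def\W{\mathscr W}\def\F{\mathscr F}\def\d{\mathsf d}
\def\eps{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\begin{center}
{\Large Ergodicity of Allen-Cahn and reaction-diffusion systems\\
with noise acting only on the boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that noise on the wall alone makes dissipative reaction-diffusion systems with dynamic boundary conditions exponentially mixing in total variation. The dimension, the size of the domain and the intensity of the noise are arbitrary. Smooth reaction terms need no gradient structure and no comparison principle, and can be prescribed freely on any bounded set. Gradient systems may have singular potentials. For the scalar Allen-Cahn equation, including the double obstacle potential, one Brownian motion on the wall synchronizes all solutions exponentially fast. The proofs combine a local coupling with global boundary controllability, which we derive from the translations and dilations of Euclidean space.
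\\[.3cm]
{\bf AMS Subject Classification:} 35K57, 35K61, 35R60, 37A25, 60H15, 93B05.\\[.2cm]
{\bf Key words and phrases:} Allen-Cahn equation, dynamic boundary conditions, boundary noise, singular potentials, exponential mixing, synchronization.
\end{abstract}

\section{Introduction}

The Allen-Cahn equation governs the relaxation of an order parameter $u$ in a container $D\subset\R^N$. If the wall $\Gamma=\partial D$ stores energy of its own, the free energy is
\[
\int_D\Big[\frac12|\nabla u|^2+F(u)\Big]+\int_\Gamma\Big[\frac\eps2|\nabla_\Gamma u|^2+F_\Gamma(u)\Big],\qquad\eps\ge0 .
\]
Its gradient flow couples a parabolic equation in $D$ with a dynamic condition on $\Gamma$. Orrieri and Scarpa \cite{OS} added thermal noise to both equations and proved well-posedness for scalar potentials whose convex part is finite everywhere.

One reason to study this model is to learn how a fluctuating wall affects the material inside. The most direct test is to switch off the noise in the bulk. The deterministic equation may have many stable states, and the influence of the wall is limited: for a cubic nonlinearity, the solution obeys interior bounds that no boundary data can break. Does the system nevertheless forget its initial state?

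We show that it does, and that this is not special to phase transitions. We consider, for $u$ with values in $\R^m$,
\begin{equation}\label{sys}
\begin{aligned}
du-\d\Delta u\,dt+f(u)\,dt&\ni dW_D&&\text{in }D,\\
u&=y&&\text{on }\Gamma,\\
dy+\d\,\partial_{\bf n}u\,dt-\eps\d\Delta_\Gamma y\,dt+f_\Gamma(y)\,dt&\ni dW_\Gamma&&\text{on }\Gamma .
\end{aligned}
\end{equation}
Here $\d$ is a positive diagonal matrix, and $f$, $f_\Gamma$ are Lipschitz perturbations of subdifferentials. The case of interest is $W_D=0$. Our main result, Theorem~\ref{mixing}, gives a unique invariant measure and exponential convergence in total variation. It covers the FitzHugh-Nagumo system with unequal diffusions, and Ginzburg-Landau and logarithmic potentials with any number of components. The deterministic system may have stable patterns or chaotic dynamics. For scalar equations, Theorem~\ref{sync} shows that a single Brownian motion on the wall synchronizes all solutions.

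Evolution equations with boundary noise, and their long-time behaviour, were studied in \cite{DZ,Ma,CS,BZ}; see \cite{FSTT} for stabilization by multiplicative boundary noise. Three more recent works are closest to ours. Shirikyan \cite{Sh} proved mixing for the two-dimensional Navier-Stokes system with bounded boundary noise; there the unforced flow has a globally attracting equilibrium. Liu, Xiang and Zhang \cite{LXZ} proved exponential mixing, for differentiable observables, of the scalar cubic equation on an interval with white noise localized in a subinterval. They mention boundary white noise as a possible extension. Butkovsky and Scheutzow \cite{BS}, refining \cite{HM1}, obtained synchronization for scalar equations on a torus with one Brownian motion acting in the whole bulk. We know of no earlier result of this kind for multistable systems in several dimensions forced only through the boundary.

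The proof has a local and a global part. The local part shows that two nearby solutions can be made to coincide with positive probability. We apply null controllability on a sequence of shrinking time intervals, as in \cite{LR}. The controls anticipate the noise. To pay for them we set aside a small independent portion of the noise, in the spirit of the splitting used in \cite{BC}, so no Malliavin calculus is needed.

The global part brings any two states close to each other. For smooth reactions we place the two states side by side in a large torus and let them evolve freely. All translates of this solution are again solutions, and nearby translates stay close for all times. Small boundary controls can therefore pass from one translate to the next, until the first state has been carried out of $D$ and the second one in. This is a time-dependent relative of the quasi-static and staircase methods of \cite{CT,PZ}, which follow paths of steady states. For singular potentials, local controllability is not available along the way. We then extend the equation to a ball, as in \cite{RZ}, and use Derrick's dilation argument \cite{De} to see that the extended flow converges to a pure phase.

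Section~\ref{results} contains the setting and the statements. In Section~\ref{wp} we construct the solutions. Sections~\ref{local} and~\ref{global} treat the local and the global part, and Section~\ref{asympt} completes the proofs. The linear estimates are gathered in the Appendix.

\section{Notation, setting and main results}\label{results}

\subsection{Notation}
We fix a smooth bounded domain $D\subset\R^N$ with $N\ge2$, a number $\eps\ge0$, and $\d=\mathrm{diag}(d_1,\dots,d_m)$ with $d_i>0$. A pair $X=(u,y)$ of $\R^m$-valued functions on $D$ and $\Gamma$ is regarded as one function on $D\sqcup\Gamma$. The corresponding Lebesgue spaces are $\mathcal L^q=L^q(D)\times L^q(\Gamma)$, with norms $\|\cdot\|_q$, and $\H=\mathcal L^2$. Vectors of $\R^m$ are identified with constant pairs. If $U$ is defined near $\overline D$, we write $\widehat U=(U|_D,U|_\Gamma)$. The total variation distance is $d_{TV}(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$. Constants $c,C>0$ may change from line to line.

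\subsection{Assumptions}
\noindent{\bf Assumptions on the reaction terms.}
Throughout, $f=\partial j+\pi$ and $f_\Gamma=\partial j_\Gamma+\pi_\Gamma$. The functions $j,j_\Gamma:\R^m\to[0,\infty]$ are convex, lower semicontinuous, finite near $0$, and vanish at $0$. The fields $\pi,\pi_\Gamma$ are $L$-Lipschitz, and
\begin{equation}\label{diss}
j(r)+\pi(r)\cdot r\ge c|r|^2-C,\qquad j_\Gamma(r)+\pi_\Gamma(r)\cdot r\ge-C .
\end{equation}
We assume that either all $d_i$ are equal, or $j$ and $j_\Gamma$ are sums of functions of single coordinates. A \emph{block} $r^{(i)}$ of $r$ is the whole vector in the first case and one coordinate in the second. We set $|r|_*=\max_i|r^{(i)}|$ and define $\|\cdot\|_\infty$ with this norm.

The main theorems use one of the following further conditions.
\begin{itemize}
\item[(H1)] $j,j_\Gamma\in C^3(\R^m)$ and $\pi,\pi_\Gamma\in C^2(\R^m)$.
\item[(H2)] $\pi=\nabla G$ and $\dom j\subset\overline{\dom j_\Gamma}$. The potential $F=j+G$ has a global minimizer near which $f$ and $f_\Gamma$ are single-valued and $C^2$.
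\item[(H3)] $m=1$, $\pi=G'$ and $\dom j\subset\overline{\dom j_\Gamma}$. The potential $F=j+G$ has either two distinct global minimizers, or one near which $f$ is single-valued and Lipschitz.
\end{itemize}
Under (H1), $f$ can agree with any given $C^2$ field on any given ball. Condition (H2) includes the logarithmic potentials, and (H3) includes the double obstacle potential.

\noindent{\bf Assumptions on the variational setting.}
Let $V_\Gamma=H^1(\Gamma)$ if $\eps>0$ and $V_\Gamma=H^{1/2}(\Gamma)$ if $\eps=0$. On $\V=\{(u,y)\in H^1(D)\times V_\Gamma:\ y=u|_\Gamma\}$ we consider the form
\[
a(X,X')=\sum_id_i\Big(\int_D\nabla u_i\cdot\nabla u_i'+\eps\int_\Gamma\nabla_\Gamma y_i\cdot\nabla_\Gamma y_i'\Big).
\]
Let $\C$ be the associated operator in $\H$ and $S(t)=e^{-t\C}$. We put $\P X=(\pi(u),\pi_\Gamma(y))$ and
\[
J(X)=\int_Dj(u)+\int_\Gamma j_\Gamma(y),\qquad\Phi(X)=\tfrac12a(X,X)+J(X),
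\]
with $\Phi=\infty$ outside $\V$. The state space $\K$ is the closure of $\dom\Phi$ in $\H$.

\noindent{\bf Assumptions on the noise.}
The process $W=(W_D,W_\Gamma)$ is a Wiener process in $E=C(\overline D)\times C(\Gamma)$, and $\mathcal N$ is the Cameron-Martin space of $W(1)$. We use one of two conditions.
\begin{itemize}
\item[(N1)] $\{0\}\times H^s(\Gamma)\subset\mathcal N$ for some $s>(N-1)/2$.
\item[(N2)] $m=1$, and $(0,b)\in\mathcal N$ for some strictly positive $b\in C(\Gamma)$.
\end{itemize}
For instance, (N1) holds if $W_D=0$ and $W_\Gamma$ has covariance $\sigma^2(I-\Delta_\Gamma)^{-s}$ with $\sigma>0$. Condition (N2) holds if $W_D=0$ and $W_\Gamma$ is a real Brownian motion, constant in space.

A path $w\in H^1(0,T;E)$ with $w(0)=0$ is called \emph{regular}. Let $\W_T$ be the closure of the regular paths in $C^{1/4}([0,T];E)$, normed by the H\"older seminorm. A \emph{control} is a function $g\in L^2(0,T;C(\Gamma))$, and we write $w_g(t)=(0,\int_0^tg)$. The law of $W$ is a Gaussian measure on $\W_T$, whose support is the closure of its Cameron-Martin space. Under (N1), this support contains every $w_g$. The convolution $Z_w(t)=\int_0^tS(t-\tau)\,dw(\tau)$ is defined for all $w\in\W_T$ by Lemma~\ref{linear}.

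\subsection{Formulation of the problem and main results}
For regular $w$ and $X_0\in\K$, the inclusion $\dot X+\partial\Phi(X)+\P X\ni\dot w$ has a unique strong solution with $X(0)=X_0$, by \cite[Ch.~III]{Br}. It is characterized by
\begin{equation}\label{VI}
(\dot X+\P X-\dot w,X-Y)+a(X,X-Y)+J(X)\le J(Y)\qquad\forall\,Y\in\V
\end{equation}
for almost every $t$. For general $w$ we use the Yosida scheme, as in \cite{OS}. Let $j_\lambda$, $j_{\Gamma,\lambda}$ be the Moreau envelopes and $\gamma_\lambda=(\nabla j_\lambda,\nabla j_{\Gamma,\lambda})$. Let $X^\lambda$ solve
\begin{equation}\label{app}
X^\lambda(t)=S(t)X_0-\int_0^tS(t-\tau)(\gamma_\lambda+\P)(X^\lambda(\tau))\,d\tau+Z_w(t).
\end{equation}

\begin{prop}\label{wellposed}
For $X_0\in\K$ and $w\in\W_T$, $X^\lambda$ converges in $C([0,T];\H)$ as $\lambda\searrow0$. The limit $\S(X_0,w)$ takes values in $\K$ and is the strong solution if $w$ is regular. Moreover:
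\begin{itemize}
\item[(i)] the difference $Y=\S(X_0,w)-\S(X_0',w)$ satisfies $\|Y(t)\|_2\le C_T\|Y(0)\|_2$ and $\|Y(t)\|_\infty\le C_Tt^{-\nu}\|Y(0)\|_1$, for some $\nu>0$;
\item[(ii)] $w\mapsto\S(X_0,w)$ is continuous, uniformly for bounded $X_0$;
\item[(iii)] if $m=1$, $X_0\le X_0'$ and $g\ge0$, then $\S(X_0,w)\le\S(X_0',w+w_g)$.
\end{itemize}
\end{prop}

\begin{defin}
The solution of \eqref{sys} starting from $X_0\in\K$ is the process $\S_t(X_0,W)$. Its transition semigroup is denoted by $P_t$.
\end{defin}

\begin{thm}\label{mixing}
Assume {\rm(N1)}, and either {\rm(H1)} or {\rm(H2)}. Then $P_t$ has a unique invariant probability measure $\mu$, and there are $C,\gamma>0$ such that
\[
d_{TV}\big(P_t(X_0,\cdot),\mu\big)\le Ce^{-\gamma t}\big(1+\|X_0\|_2^2\big)\qquad\forall\,t\ge0,\ X_0\in\K .
\]
\end{thm}

\begin{thm}\label{sync}
Assume {\rm(N2)} and {\rm(H3)}. Then $P_t$ has a unique invariant probability measure, and there are $C,\gamma>0$ such that, for all $t\ge1$ and $X_0,X_0'\in\K$,
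\[
\E\|\S_t(X_0,W)-\S_t(X_0',W)\|_\infty\le Ce^{-\gamma t}\big(1+\|X_0\|_2^2+\|X_0'\|_2^2\big).
\]
\end{thm}

Theorem~\ref{sync} fails if the wall cannot reach the pure phases, or if part of the wall carries no noise.

\begin{prop}\label{sharp}
Let $m=d_1=1$, $W_D=0$ and $\pi(r)=\pi_\Gamma(r)=-r$, and let $j$ be the indicator function of $[-1,1]$. There are at least two invariant measures in each of the following cases.
\begin{itemize}
\item[(a)] $j_\Gamma$ is the indicator function of $[-c,c]$ with $0<c<1$, and $D$ is a ball of radius at least $4+2(N-1)/(1-c)$.
\item[(b)] $j_\Gamma=j$, $D=\{1<|z|<5\}$, and $W_\Gamma$ vanishes on the outer sphere.
\end{itemize}
\end{prop}

We do not estimate the rate $\gamma$. Obstacle potentials with several components, whose minimizers lie on the boundary of $\dom j$, are not covered.

\section{Well-posedness}\label{wp}

\subsection{The approximated problem}
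We bound the singular term in $L^1$ by using an interior point of its domain. This is a standard device for multivalued equations, see \cite{Ra}.

\begin{lem}\label{stab}
There is $\rho_T>0$ with the following property. Let $\bar w$ be regular, $\|X_0\|_2\le R$, and let $w,w'$ lie within $\rho_T$ of $\bar w$ in $\W_T$. Then the corresponding solutions $X,X'$ of \eqref{app} satisfy
\[
\sup_{t\le T}\|X(t)-X'(t)\|_2^2\le C(\bar w,R,T)\,\|w-w'\|_{\W_T},
\]
with a constant independent of $\lambda$.
\end{lem}
\begin{proof}
Choose $\rho$ so that $j$ and $j_\Gamma$ are bounded on the ball of radius $2\rho$. Convexity gives $2\rho|\nabla j_\lambda(r)|\le\nabla j_\lambda(r)\cdot r+C$, and the same holds for $j_{\Gamma,\lambda}$. By Lemma~\ref{linear} we can choose $\rho_T$ so that $|Z_{w-\bar w}|\le\rho$. Then $Y=X-Z_{w-\bar w}$ satisfies
\[
\dot Y+\C Y+(\gamma_\lambda+\P)(X)=\dot{\bar w},\qquad(\gamma_\lambda(X),Y)\ge\rho\|\gamma_\lambda(X)\|_1-C .
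\]
Testing by $Y$ and using Gronwall's lemma, we bound $\int_0^T\|\gamma_\lambda(X)\|_1$ by $C(\bar w,R,T)$. The same bound holds for $X'$. Now let $Z=Z_{w-w'}$ and $Y=X-X'-Z$. By monotonicity,
\[
\frac12\frac d{dt}\|Y\|_2^2\le C\big(\|\gamma_\lambda(X)\|_1+\|\gamma_\lambda(X')\|_1\big)\|Z\|_\infty+L\|Y+Z\|_2\|Y\|_2 .
\]
Gronwall's lemma and Lemma~\ref{linear} finish the proof.
\end{proof}

\subsection{The limit problem}
\begin{proof}[Proof of Proposition~\ref{wellposed}]
Let $w$ be regular and let $X$ be the strong solution. The approximated energies $\Phi_\lambda$ increase to $\Phi$, so the resolvents of their subdifferentials converge \cite[Ch.~3]{At}. By \cite[Thm.~3.16]{Br}, the gradient flows of $\Phi_\lambda$ with forcing $\dot w-\P X$ converge uniformly to $X$. Their distance from $X^\lambda(t)$ is at most $L\int_0^t\|X^\lambda-X\|_2$, so $X^\lambda\to X$ by Gronwall's lemma. Regular paths are dense, and Lemma~\ref{stab} extends the convergence to $\W_T$ and gives (ii).

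Property (i) follows from Lemma~\ref{kato}, applied to the difference of two solutions of \eqref{app}. Property (iii) follows by testing such a difference by its positive part. Both pass to the limit.
\end{proof}

The flow property of \eqref{app} also passes to the limit. Thus $P_t$ is a Markov semigroup, and it is Feller by (i). We write $\Lambda(X)=\|X\|_2^2$.

\begin{lem}\label{lyap}
We have $P_t\Lambda\le e^{-ct}\Lambda+C$. Every nonempty closed invariant subset of $\K$ carries an invariant probability measure with $\int\Lambda\,d\mu<\infty$.
\end{lem}
\begin{proof}
Write $j_\lambda(r)=j(r')+|r-r'|^2/(2\lambda)$, where $|r'|\le|r|$. Since
\[
|\pi(r)\cdot r-\pi(r')\cdot r'|\le\frac{|r-r'|^2}{4\lambda}+C\lambda(1+|r|^2),
\]
the inequalities \eqref{diss} hold for the envelopes when $\lambda$ is small, with a smaller $c$ and an error $C\lambda(1+|r|^2)$. Together with $\nabla j_\lambda(r)\cdot r\ge j_\lambda(r)$ and the trace inequality, this gives
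\[
a(X,X)+((\gamma_\lambda+\P)(X),X)\ge c\big(\|X\|_2^2+\|\nabla u\|_{L^2}^2\big)-C .
\]
It\^o's formula for $X^\lambda$ and lower semicontinuity yield the first claim, as well as $\E\int_0^t\|u\|_{H^1}^2\le C(\Lambda(X_0)+t)$. The map $u\mapsto(u,u|_\Gamma)$ is compact from $H^1(D)$ to $\H$. The second claim follows by the Krylov-Bogoliubov argument.
\end{proof}

\begin{lem}\label{confine}
Let $q\in\R^m$, $\varrho\ge0$ and $\eta>0$. Suppose that $K=\{r:|r-q|_*\le\varrho+3\eta\}$ lies in the interiors of $\dom j$ and $\dom j_\Gamma$. For every sufficiently small $t_0$ there is an event $\Omega_0$, determined by $W|_{[0,t_0]}$, with $\Pr(\Omega_0)\ge15/16$, on which
\[
\|\S_t(X_0,W)-q\|_\infty\le\|X_0-q\|_\infty+\eta
\]
for all $t\le t_0$ and all $X_0\in\K$ with $\|X_0-q\|_\infty\le\varrho+2\eta$.
\end{lem}
\begin{proof}
The nonlinearity of \eqref{app} is bounded on $K$, uniformly in $\lambda$. Compose it with the projection onto $K$. By Lemma~\ref{linear}, the solution of the modified equation satisfies
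\[
\|X(t)-q\|_\infty\le\|X_0-q\|_\infty+Ct+Ct^{1/8}\|W\|_{\W_{t_0}} .
\]
Take $\Omega_0=\{\|W\|_{\W_{t_0}}\le R_0\}$, with $R_0$ chosen for $t_0=1$. For small $t_0$ the last two terms add up to at most $\eta$ on $\Omega_0$. The modified solution then stays in $K$, so it equals $X^\lambda$. Let $\lambda\searrow0$.
\end{proof}

\section{Local mixing}\label{local}

Assume (N1). Let $\tilde f=(\tilde f_D,\tilde f_\Gamma)$ be a pair of $C^2$ fields, bounded together with their first two derivatives. Let $\tilde\S$ and $\tilde P_t$ be the solution map and the semigroup on $\H$ of
\[
dX+(\C X+\tilde f(X))\,dt=dW .
\]
Suppose that $\tilde f=(f,f_\Gamma)$ near a compact set $K$. A trajectory of $\tilde\S$ with values in $K$ solves \eqref{app} up to a forcing that tends to zero uniformly. By monotonicity, it is then a trajectory of $\S$.

We take $M$ from Lemma~\ref{control}, applied to matrix fields bounded by $\sup|D\tilde f|$. We set
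\[
n=2M+3,\qquad T_\theta=1/\log(1/\theta).
\]

\begin{lem}\label{step}
Let $\theta$ be small enough, $\|X_0-X_0'\|_\infty\le\theta^n$ and $\bar w\in\W_{T_\theta}$. There is a control $g$, depending continuously on $\bar w$, such that $\|g\|_{L^2(0,T_\theta;H^s)}\le C\theta^{n-M}$ and the following holds. If $\|w-\bar w\|_{\W_{T_\theta}}\le\theta^{M+1}$, then $Y=\tilde\S(X_0',w+w_g)-\tilde\S(X_0,w)$ satisfies
\[
\sup_{t\le T_\theta}\|Y(t)\|_\infty\le C\theta^{n-M},\qquad\|Y(T_\theta)\|_\infty\le\theta^{n+1/2}.
\]
\end{lem}
\begin{proof}
Let $\bar X=\tilde\S(X_0,\bar w)$ and $X=\tilde\S(X_0,w)$. Apply Lemma~\ref{control} with $\alpha=D\tilde f(\bar X)$ and initial datum $X_0'-X_0$. It gives $g$ and a solution $Y^{\rm lin}$ of the linear equation with $\|Y^{\rm lin}(T_\theta)\|_\infty\le C\theta^{n+1}$.

Since $H^s(\Gamma)\subset C(\Gamma)$, Duhamel's formula gives the first bound on $Y$. It also gives $\|X-\bar X\|_\infty\le C\theta^{M+1}$. Hence
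\[
\|\tilde f(X+Y)-\tilde f(X)-\alpha Y\|_\infty\le C\big(\theta^{M+1}+\theta^{n-M}\big)\theta^{n-M}\le C\theta^{n+1}.
\]
By Duhamel's formula again, $\|Y-Y^{\rm lin}\|_\infty\le C\theta^{n+1}$. Finally, $C\theta\le\theta^{1/2}$ for small $\theta$.
\end{proof}

\begin{prop}\label{feller}
Let $t>0$. For all sufficiently small $\theta$,
\[
\|X_0-X_0'\|_\infty\le\theta^n\quad\Longrightarrow\quad d_{TV}\big(\tilde P_t(X_0,\cdot),\tilde P_t(X_0',\cdot)\big)\le C\theta .
\]
\end{prop}
\begin{proof}
For a Borel function $\Psi$ on $\H$ with $|\Psi|\le1$, let
\[
\osc(\Psi,\delta)=\sup\{|\Psi(X)-\Psi(X')|:\ \|X-X'\|_\infty\le\delta\}.
\]
We claim that
\begin{equation}\label{osc}
\osc(\tilde P_{T_\theta}\Psi,\theta^n)\le C\theta+\osc(\Psi,\theta^{n+1/2}).
\end{equation}

Put $h=\theta^{M+2}$. Write $W=\bar W+hW'$, where $(1-h^2)^{-1/2}\bar W$ and $W'$ are independent copies of $W$. Let $g$ be the control of Lemma~\ref{step} for $\bar w=\bar W$. Conditionally on $\bar W$, the path $w_g$ is deterministic. By (N1) and the closed graph theorem, its Cameron-Martin norm is at most $C\theta^{n-M}$. The conditional laws of $hW'$ and $hW'+w_g$ are therefore at distance at most $C\theta^{n-M}/h=C\theta$ in total variation. Thus
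\[
\big|\tilde P_{T_\theta}\Psi(X_0')-\E\Psi(\tilde\S_{T_\theta}(X_0',W+w_g))\big|\le C\theta .
\]
By Markov's inequality, $\|hW'\|_{\W_{T_\theta}}\le\theta^{M+1}$ outside an event of probability at most $C\theta$. Lemma~\ref{step} now gives \eqref{osc}.

Set $\theta_0=\theta$ and $\theta_{k+1}=\theta_k^{1+1/(2n)}$, so that $\theta_{k+1}^n=\theta_k^{n+1/2}$. For small $\theta$,
\[
\sum_kT_{\theta_k}=(2n+1)T_\theta\le t,\qquad\sum_k\theta_k\le2\theta .
\]
Let $\psi$ be Lipschitz on $\H$ with $|\psi|\le1$. Put $\Psi_k=\tilde P_{t-t_k}\psi$, where $t_k=\sum_{l<k}T_{\theta_l}$. Iterating \eqref{osc}, we obtain
\[
\osc(\tilde P_t\psi,\theta^n)\le2C\theta+\osc(\Psi_k,\theta_k^n).
\]
The $\Psi_k$ are uniformly Lipschitz on $\H$, so the last term tends to zero. The resulting bound does not involve the Lipschitz constant of $\psi$, and hence bounds the total variation distance.
\end{proof}

\begin{cor}\label{merge}
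Suppose that $f$ and $f_\Gamma$ are single-valued and $C^2$ near the set $K$ of Lemma~\ref{confine}. Then there are $t_1,\delta>0$ such that
\[
d_{TV}\big(P_{t_1}(X_0,\cdot),P_{t_1}(X_0',\cdot)\big)\le1/2
\]
whenever $X_0,X_0'\in\K$ lie within $\delta$ in $\H$ of a state $A\in\K$ with $\|A-q\|_\infty\le\varrho$.
\end{cor}
\begin{proof}
Choose $\tilde f$ equal to $(f,f_\Gamma)$ near $K$. Take $t_0$ so small that Lemma~\ref{confine} holds for both $\S$ and $\tilde\S$. For data with $\|X-q\|_\infty\le\varrho+2\eta$, the two solutions agree on $\Omega_0$. Hence $d_{TV}(P_{t_0}(X,\cdot),\tilde P_{t_0}(X,\cdot))\le1/16$ for such data.

Run the solutions from $A$ and $X_0$ with the same noise up to time $t_0$. They end within $Ct_0^{-\nu}\delta$ of each other in $\mathcal L^\infty$. For small $\delta$, on $\Omega_0$, both end within $\varrho+2\eta$ of $q$. By Proposition~\ref{feller}, the laws obtained by running $\tilde P_{t_0}$ from these endpoints are at distance at most $1/16$, if $\delta$ is small enough. Adding the four errors gives $d_{TV}(P_{2t_0}(A,\cdot),P_{2t_0}(X_0,\cdot))\le1/4$. The same holds for $X_0'$.
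\end{proof}

\section{Global controllability}\label{global}

\subsection{Smooth reactions}
\begin{prop}\label{translate}
Assume {\rm(H1)}, and let $X_0,X_0'\in\H$. There is $\varrho$ with the following property. For every $\delta>0$ there are a time $T$, controls $g,g'$ and a state $A$ with $\|A\|_\infty\le\varrho$ such that
\[
\|\S_T(X_0,w_g)-A\|_\infty\le\delta,\qquad\|\S_T(X_0',w_{g'})-A\|_\infty\le\delta .
\]
\end{prop}
\begin{proof}
Choose a vector $e$ and a large flat torus $\mathbb T$ in which $\overline D$ and $\overline D+e$ are embedded and disjoint. Let $R=1+\|X_0\|_2+\|X_0'\|_2$. For smooth $U_0$ with $\|U_0\|_{L^2(\mathbb T)}\le R$, consider the classical solution of
\[
\partial_tU-\d\Delta U+f(U)=0\quad\text{on }\mathbb T,\qquad U(0)=U_0 .
\]
By \eqref{diss}, $\|U(t)\|_{L^2}\le C_R$. Compare $U$, on time intervals of length at most one, with the spatially constant solution starting from $0$. Lemma~\ref{kato} shows that $U$ is global and that $\|U(t)\|_{L^\infty}\le C_R$ for $t\ge1/2$. By parabolic regularity,
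\[
|U|+|\nabla U|\le\varrho\qquad\text{for }t\ge1,
\]
where $\varrho$ depends on $U_0$ only through $R$.

For $\sigma\in[0,1]$, let $U_\sigma(t,z)=U(t,z+\sigma e)$ and $A_\sigma=\widehat{U_\sigma}$. Each $U_\sigma$ solves the bulk equation. Hence $A_\sigma$ is a trajectory of \eqref{sys} driven by the continuous control
\[
g_\sigma=\partial_tU_\sigma+\d\,\partial_{\bf n}U_\sigma-\eps\d\Delta_\Gamma U_\sigma+f_\Gamma(U_\sigma).
\]
The key point is that the estimate
\begin{equation}\label{close}
\|A_\sigma(t)-A_{\sigma'}(t)\|_\infty\le\varrho\,|e|\,|\sigma-\sigma'|
\end{equation}
holds uniformly in $t\ge1$.

Fix $\tilde f$ equal to $(f,f_\Gamma)$ near $\{|r|_*\le\varrho+1\}$. Fix $\theta\le1/4$ so small that Lemma~\ref{step} applies, $\theta^n\le\delta$, and its first bound $C\theta^{n-M}$ is at most $1$. These choices do not depend on $U_0$.

We can choose $U_0$ so that $A_0(0)$ and $A_1(0)$ are arbitrarily close in $\H$ to $X_0$ and $X_0'$. Drive the solutions $X$ from $X_0$ and $X'$ from $X_0'$ by $g_0$ and $g_1$ on $(0,1)$. By Proposition~\ref{wellposed}(i), we can thus arrange that
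\[
\|X(1)-A_0(1)\|_\infty\le\theta^n,\qquad\|X'(1)-A_1(1)\|_\infty\le\theta^n .
\]

Take an integer $k_0\ge2\varrho|e|\theta^{-n}$, and put $t_k=1+kT_\theta$ and $\sigma_k=k/k_0$. Suppose that $\|X(t_k)-A_{\sigma_k}(t_k)\|_\infty\le\theta^n$. Apply Lemma~\ref{step} on $(t_k,t_{k+1})$, with $w=\bar w$ the path generated by $g_{\sigma_k}$. The controlled solution stays in $\{|r|_*\le\varrho+1\}$, so it solves the original system. It ends within $\theta^{n+1/2}\le\theta^n/2$ of $A_{\sigma_k}(t_{k+1})$. By \eqref{close}, it ends within $\theta^n$ of $A_{\sigma_{k+1}}(t_{k+1})$.

After $k_0$ steps, $X$ is within $\theta^n$ of $A:=A_1(t_{k_0})$. The same steps with $\sigma=1$ throughout bring $X'$ within $\theta^n$ of $A$ at the same time.
\end{proof}

\subsection{Singular potentials}
Assume (H2) or (H3). Let $p$ be a global minimizer of $F$; under (H2), it is the one given in the hypothesis. Normalize $F(p)=0$. Fix an open ball $B\supset\overline D$, and on $p+H^1_0(B)$ define
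\[
\mathcal E=\mathcal T+\mathcal F,\qquad\mathcal T(U)=\frac12\sum_id_i\int_B|\nabla U_i|^2,\qquad\mathcal F(U)=\int_BF(U).
\]
Let $U$ be the $L^2$-gradient flow of $\mathcal E$ from a datum of finite energy.

We record its regularity. Since $-\pi(p)\in\partial j(p)$, the resolvents of $\partial j+\pi(p)$ fix $p$ and contract each block, so they decrease $\mathcal T$. By \cite[Prop.~2.17 and Thm.~3.6]{Br},
\[
\partial_tU-\d\Delta U+\xi+\pi(U)=0,\qquad\xi\in\partial j(U),
\]
with $\partial_tU,\xi\in L^2(0,T;L^2)$ and $U\in L^2(0,T;H^2)\cap C([0,T];H^1)$. For $\tau>0$, Lemma~\ref{kato} applied to $U-p$ shows that $U$ is bounded on $(\tau,T)\times B$. The energy estimate for difference quotients in time gives $\partial_tU\in L^2(\tau,T;H^1)$.

\begin{lem}\label{derrick}
We have $\mathcal E(U(t))\to0$, and hence $\widehat U(t)\to p$ in $\H$, as $t\to\infty$.
\end{lem}
\begin{proof}
The energy decreases to a limit $\mathcal E_\infty$, and $\partial_tU\in L^2(0,\infty;L^2)$. Choose $t_k\to\infty$ such that $\partial_tU(t_k)\to0$ in $L^2$ and $U(t_k)\to U_*$, strongly in $L^2$ and weakly in $H^1$. The function $F+\frac L2|\cdot|^2$ is convex. Passing to the limit in the subdifferential inequality at $U(t_k)$, we get
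\begin{equation}\label{crit}
\mathcal E(V)\ge\mathcal E_\infty+\mathcal T(V-U_*)-\tfrac L2\|V-U_*\|_{L^2}^2\qquad\forall\,V\in p+H^1_0(B).
\end{equation}
The choice $V=U_*$ and lower semicontinuity give $\mathcal E_\infty=\mathcal E(U_*)$.

Extend $U_*$ by $p$. For $z_0\in B$ and $\vartheta>1$, take $V(z)=U_*(z_0+\vartheta(z-z_0))$. Then $\|V-U_*\|_{L^2}=O(\vartheta-1)$, and \eqref{crit} becomes
\[
(1-\vartheta^{2-N})\mathcal T(U_*)+(1-\vartheta^{-N})\mathcal F(U_*)+\mathcal T(V-U_*)\le C(\vartheta-1)^2 .
\]
All three terms are nonnegative, so $(N-2)\mathcal T(U_*)+N\mathcal F(U_*)=0$. This settles the case $N\ge3$.

Let $N=2$. Then $F(U_*)=0$ almost everywhere. The bound on $\mathcal T(V-U_*)$ gives $(z-z_0)\cdot\nabla U_*\in H^1(\R^2)$ for every $z_0\in B$. Thus $U_*\in H^2_{\rm loc}(\R^2)$, and $U_*$ is continuous.

Under (H2), consider the open set $\{|U_*-p|<\eta\}$ for small $\eta$. In its intersection with $B$, \eqref{crit} gives $\d\Delta U_*=\nabla F(U_*)=0$. So $U_*$ is harmonic in the whole set. It equals $p$ on the component containing the exterior of $B$. That component is therefore closed, and $U_*\equiv p$.

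Under (H3), the range of $U_*$ is an interval containing $p$ on which $F=0$. Taking $V=p+\vartheta(U_*-p)$ in \eqref{crit} and letting $\vartheta\nearrow1$ gives $\mathcal T(U_*)=0$.
\end{proof}

\begin{lem}\label{track}
For all $T,\delta>0$ there is a smooth control $g$ such that
\[
\|\S_T(X_0,w_g)-\widehat U(T)\|_2\le C_T\|X_0-\widehat U(0)\|_2+\delta\qquad\forall\,X_0\in\K .
\]
\end{lem}
\begin{proof}
Since $\widehat U$ is continuous in $\H$, we may replace $U$ by $U(\cdot+\tau)$ with small $\tau>0$. Then $U$ is bounded and $\partial_tU\in L^2(0,T;H^1)$.

Let $0<\vartheta<1$ and $Y=\vartheta\widehat U$. The trace of $U$ takes values in $\overline{\dom j}\subset\overline{\dom j_\Gamma}$. Since $0$ is interior to $\dom j_\Gamma$, the trace of $\vartheta U$ stays in a compact subset of that interior. Hence the minimal section $\xi_\Gamma\in\partial j_\Gamma(\vartheta U)$ is bounded. Set
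\begin{align*}
g_*&=\vartheta(\partial_tU+\d\,\partial_{\bf n}U-\eps\d\Delta_\Gamma U)+\xi_\Gamma+\pi_\Gamma(\vartheta U)\in L^2(0,T;V_\Gamma^*),\\
r_\vartheta&=(1-\vartheta)\xi+\pi(\vartheta U)-\vartheta\pi(U).
\end{align*}
Then $\dot Y+\C Y+\P Y+(\xi,\xi_\Gamma)=(r_\vartheta,g_*)$ in $\V^*$, and $r_\vartheta\to0$ in $L^2$ as $\vartheta\nearrow1$.

Let $X=\S(X_0,w_g)$. Since $j(\vartheta U)\le j(U)$,
\[
J(X)-J(Y)\ge\big((\xi,\xi_\Gamma),X-Y\big)-(1-\vartheta)\int_D\xi\cdot U .
\]
Insert this in \eqref{VI} and subtract the equation for $Y$, tested by $X-Y$. The form $a+\|\cdot\|_2^2$ controls the squared norm of $\V$, so Gronwall's lemma bounds $\|X(T)-Y(T)\|_2^2$ by
\[
C_T\Big(\|X_0-Y(0)\|_2^2+\|g-g_*\|^2_{L^2(V_\Gamma^*)}+\|r_\vartheta\|_{L^2}^2+(1-\vartheta)\|\xi\cdot U\|_{L^1}\Big).
\]
Choose first $\vartheta$ close to $1$, and then a smooth $g$ close to $g_*$.
\end{proof}

\begin{prop}\label{phase}
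Let $X_0\in\dom\Phi$ and $\delta>0$. For every sufficiently large $T$ there is a smooth control $g$ with $\|\S_T(X_0,w_g)-p\|_2<\delta$.
\end{prop}
\begin{proof}
Extend the bulk component of $X_0$ across $\Gamma$ by reflection, and call the extension $\tilde u$. Put $U(0)=p+\chi(\tilde u-p)$, where the cutoff $0\le\chi\le1$ equals $1$ on $\overline D$ and is supported in a small neighbourhood of it. By convexity of $j$, $U(0)$ has finite energy. Since $\widehat U(0)=X_0$, Lemmas~\ref{derrick} and~\ref{track} give the claim.
\end{proof}

\section{The asymptotic behaviour as $t\to\infty$}\label{asympt}

\subsection{A criterion}
Let $\F$ be the class of Borel functions on $\K$ bounded by a multiple of $1+\Lambda$. When $m=1$, it may instead be the subclass of nondecreasing functions. Both classes are preserved by $P_t$ and by truncation. Set
\[
\mathsf D_t(X,X')=\sup\{|P_t\psi(X)-P_t\psi(X')|:\ \psi\in\F,\ 0\le\psi\le1\}.
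\]
This quantity is nonincreasing in $t$. Using two independent solutions, we see that if $\mathsf D_t\le1-\kappa$ on $O\times O'$, then
\begin{equation}\label{chain}
\mathsf D_{T+t}(X,X')\le1-\kappa\,P_T(X,O)\,P_T(X',O').
\end{equation}

\begin{lem}\label{harris}
Suppose that every pair in $\dom\Phi\times\dom\Phi$ has a neighbourhood in $\K\times\K$ on which $\sup\mathsf D_t<1$ for some $t$. Then there are $C,\gamma>0$ such that
\[
|P_t\psi(X)-P_t\psi(X')|\le Ce^{-\gamma t}\big(1+\Lambda(X)+\Lambda(X')\big)
\]
for all $\psi\in\F$ with $|\psi|\le1+\Lambda$.
\end{lem}
\begin{proof}
By Lemma~\ref{lyap}, $P_T\Lambda\le\Lambda/2+C_0$ for all large $T$, with $C_0$ independent of $T$. The deterministic map $\S_1(\cdot,0)$ sends $\{\Lambda\le8C_0\}$ into a set on which $\Lambda+\Phi$ is bounded \cite[Thm.~3.6]{Br}. Hence it sends this set into a compact set $Q\subset\dom\Phi$.

A finite covering of $Q\times Q$ gives $t$ and a neighbourhood $O$ of $Q$ with $\sup_{O\times O}\mathsf D_t<1$. Small paths have positive probability. By Proposition~\ref{wellposed}(ii), $P_1(\cdot,O)$ is thus bounded below on $\{\Lambda\le8C_0\}$. By \eqref{chain}, there are a large $T$ and $\kappa>0$ such that $\mathsf D_T(X,X')\le1-\kappa$ whenever $\Lambda(X),\Lambda(X')\le8C_0$.

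We now follow the proof of Harris' theorem in \cite{HM2}. Put $\beta=\kappa/(2C_0)$, $\Sigma=\Lambda(X)+\Lambda(X')$, and
\[
[\psi]=\sup_{X,X'}\frac{|\psi(X)-\psi(X')|}{2+\beta\Sigma}.
\]
Let $\psi\in\F$ with $[\psi]\le1$. After adding a constant, $|\psi|\le1+\beta\Lambda$. Split $\psi$ into its truncation to $[-1,1]$, which belongs to $\F$, and a remainder bounded by $\beta\Lambda$. This gives
\[
|P_T\psi(X)-P_T\psi(X')|\le2\mathsf D_T(X,X')+\tfrac12\beta\Sigma+2\beta C_0 .
\]
The right side is at most $2-\kappa+\frac12\beta\Sigma$ if $\Sigma\le8C_0$, and at most $2+\frac34\beta\Sigma$ otherwise. Hence $[P_T\psi]\le\vartheta[\psi]$ for some $\vartheta<1$. Iteration and Lemma~\ref{lyap} conclude the proof.
\end{proof}

\subsection{Mixing}
\begin{proof}[Proof of Theorem~\ref{mixing}]
Take the full class $\F$, so that $\mathsf D_t$ is the total variation distance between the laws. Let $X_0,X_0'\in\dom\Phi$.

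Under (H1), take $\varrho$ from Proposition~\ref{translate}, and then $t_1,\delta$ from Corollary~\ref{merge} with $q=0$. Under (H2), use Corollary~\ref{merge} with $q=A=p$ and $\varrho=0$. Propositions~\ref{translate} and~\ref{phase}, respectively, give a time $T$ and controls $g,g'$ that steer both data into the open $\H$-ball $O$ of radius $\delta$ around $A$. On $O\times O$ we have $\mathsf D_{t_1}\le1/2$.

The map $\S_T$ is jointly continuous, and $w_g,w_{g'}$ lie in the support of $W$. Hence $P_T(\cdot,O)$ is bounded below near $X_0$ and near $X_0'$. By \eqref{chain}, Lemma~\ref{harris} applies. Integrating its conclusion in $X'$ against the invariant measure of Lemma~\ref{lyap} gives the estimate. Uniqueness follows by dominated convergence.
\end{proof}

\subsection{Synchronization}
We verify a version of the swap condition of \cite{BS}.

\begin{proof}[Proof of Theorem~\ref{sync}]
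We first find an interval $[r_-,r_+]\subset\dom j$, with $r_-<r_+$, and states $A_-\le r_-$ and $A_+\ge r_+$. These states must be approachable in $\H$ from every $X_0\in\dom\Phi$, at every sufficiently large time, by bounded controls.

If $F$ has two global minimizers, take them as $A_\pm=r_\pm$ and use Proposition~\ref{phase}. Otherwise $f$ is Lipschitz near the minimizer $p$, and we take $A_-=r_-=p$. Let $U$ be the flow in $B$ from $p+\chi$, where $\chi\ge0$ is a small nonzero smooth bump supported in $B\setminus\overline D$. By Lemma~\ref{kato}, $U$ stays close to $p$ up to time $1$. So $U-p$ solves a linear equation with a bounded coefficient. By the strong maximum principle, $A_+:=\widehat U(1)\ge r_+$ for some $r_+>p$. Since $\widehat U(0)=p$, Proposition~\ref{phase} followed by Lemma~\ref{track} approaches $A_+$.

Let $r_0=(r_-+r_+)/2$, $\eta=(r_+-r_-)/16$ and $q_\pm=r_0\pm4\eta$. Lemma~\ref{confine} applies at $q_\pm$ with $\varrho=0$ and a common $t_0$. Consider the open set
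\[
O_+=\{X\in\K:\ \|X\wedge q_+-q_+\|_2<\delta\}.
\]
The set $\K$ is a lattice, because $\dom\Phi$ is. If $X\in O_+$ and $\delta$ is small, Proposition~\ref{wellposed}(i) and (iii) give, on $\Omega_0$,
\[
\S_{t_0}(X,W)\ge\S_{t_0}(X\wedge q_+,W)\ge q_+-\eta-Ct_0^{-\nu}\delta\ge r_0 .
\]

For $X_0\in\dom\Phi$ and large $T$, a bounded control $g$ steers $X_0$ into $O_+$. We have $g\le kb$ for a large constant $k$, so by comparison the control $kb$ does so too. The path $w_{kb}$ lies in the support of $W$ by (N2). Hence, uniformly near $X_0$, the solution at time $T+t_0$ is at least $r_0$ with positive probability. Symmetrically, it is at most $r_0$ with positive probability.

Given two data in $\dom\Phi$, choose $T$ for both, and let $\kappa>0$ be a lower bound for these probabilities. For nondecreasing $\psi$ with $0\le\psi\le1$,
\[
\kappa\psi(r_0)\le P_{T+t_0}\psi\le\kappa\psi(r_0)+1-\kappa
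\]
near both data. Thus Lemma~\ref{harris} applies to the nondecreasing class.

Use it for $\psi(X)=\int_Du+\int_\Gamma y$. By comparison,
\begin{align*}
\E\|\S_t(X_0,W)-\S_t(X_0',W)\|_1&\le P_t\psi(X_0\vee X_0')-P_t\psi(X_0\wedge X_0')\\
&\le Ce^{-\gamma t}\big(1+\Lambda(X_0)+\Lambda(X_0')\big).
\end{align*}
Proposition~\ref{wellposed}(i), applied on the last unit of time, turns this into the $\mathcal L^\infty$ estimate. An invariant measure exists by Lemma~\ref{lyap}. Testing on bounded Lipschitz functions shows that it is unique.
\end{proof}

\subsection{The counterexamples}
\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $\phi(\tau)=\cos\tau$ from $\tau=0$ up to the first minimum, and $\phi=-1$ afterwards. In case (a), with $D=\{|z|<R\}$, set
\[
v(z)=\frac{1-c}2-\frac{1+c}2\,\phi(R-|z|).
\]
In case (b), set $v(z)=-\phi(|z|-1)$. In both cases $v\in C^{1,1}$ and $\widehat v\in\dom\Phi$. Moreover, $v$ is locally constant on $\Gamma$, $\partial_{\bf n}v=0$, and $v=1$ on an open set.

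Where $v<1$, we have $\Delta v+v\ge\frac{1-c}2-\frac{N-1}{R-4}\ge0$ in case (a), and $\Delta v+v=\frac{N-1}{|z|}\sin(|z|-1)\ge0$ in case (b). Where $v=1$, we have $\Delta v+v=1$ almost everywhere.

Let $w$ be a regular path vanishing where the noise does, let $X=\S(X_0,w)$, and put $Y=(\widehat v-X)_+$. The boundary constraint makes $Y$ vanish on $\Gamma$ in case (a), and on the inner sphere in case (b). Consequently,
\[
(\dot w,Y)=0,\qquad J(X+Y)=0,\qquad a(\widehat v,Y)+(\P\widehat v,Y)\le0 .
\]
Testing \eqref{VI} with $X+Y$ gives $\frac d{dt}\|Y\|_2^2\le2\|Y\|_2^2$. So $\{X\in\K:X\ge\widehat v\}$ is invariant for such paths, and for the noise by approximation. By symmetry, $\{X\in\K:X\le-\widehat v\}$ is invariant too. These sets are closed, nonempty and disjoint, and Lemma~\ref{lyap} applies to each.
\end{proof}

\appendix
\section{Auxiliary results}

On each component, $S(t)$ is a symmetric Markov semigroup. In particular, it fixes constants and contracts $\|\cdot\|_\infty$.

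\begin{lem}\label{linear}
There is $\nu>0$ such that $\|S(t)\|_{1\to\infty}\le Ct^{-\nu}$ for $t\le1$. The map $w\mapsto Z_w$ extends from the regular paths to $\W_T$, and
\[
\|Z_w(t)\|_\infty\le C_Tt^{1/8}\|w\|_{\W_T},
\]
with $C_T$ bounded for $T\le1$.
\end{lem}
\begin{proof}
The Sobolev and trace theorems embed $\V$ in $\mathcal L^{q_0}$ for some $q_0>2$. This gives the first bound \cite[Sec.~2.4]{Da}. The semigroup is analytic on $\mathcal L^q$ for $1<q<\infty$ \cite[Thm.~1.4.2]{Da}, and $\|S(t)\|_{q\to\infty}\le Ct^{-\nu/q}$ by interpolation. Taking $q$ large, we get $\|\C S(t)\|_{\infty\to\infty}\le C_Tt^{-9/8}$. The claim now follows from the identity
\[
Z_w(t)=S(t)w(t)+\int_0^t\C S(t-\tau)\big(w(t)-w(\tau)\big)\,d\tau .\qedhere
\]
\end{proof}

\begin{lem}\label{kato}
Let $Y$ be a variational solution of $\dot Y+\C Y+h=0$, with $h\in L^2(0,T;\H)$. Suppose that $h^{(i)}\cdot Y^{(i)}\ge-L_0|Y||Y^{(i)}|$ for every block. Then, for $1\le q\le\infty$,
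\[
\|Y(t)\|_q\le C_T\|Y(0)\|_q,\qquad\|Y(t)\|_\infty\le C_Tt^{-\nu}\|Y(0)\|_1 .
\]
The same holds for $-\d\Delta$ on a torus, or on a ball with Dirichlet conditions.
\end{lem}
\begin{proof}
Test the equation for the $i$-th block by $\varphi Y^{(i)}(|Y^{(i)}|^2+\delta)^{-1/2}$, with $\varphi\ge0$, and let $\delta\searrow0$. This is Kato's inequality. If $S_i$ is the scalar semigroup of the block, it gives
\[
|Y^{(i)}(t)|\le S_i(t)|Y^{(i)}(0)|+L_0\int_0^tS_i(t-\tau)|Y(\tau)|\,d\tau .
\]
Iteration bounds $|Y(t)|$ by a series. Its $k$-th term is an integral, of total weight at most $C(Ct)^k/k!$, of products of $k+1$ operators $S_i(\tau_l)$ with $\sum_l\tau_l=t$, applied to $|Y(0)|$. Each product contracts every $\mathcal L^q$. One of the times is at least $t/(k+1)$, so each product maps $\mathcal L^1$ to $\mathcal L^\infty$ with norm at most $C_T((k+1)/t)^\nu$. Summing the series gives both estimates.
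\end{proof}

We use the following null controllability theorem \cite{FI,FZ,DZZ}. Let $B$ be a ball, $\omega\Subset B$ a nonempty open set, and $T\le1$. Let $\alpha$ be a measurable matrix field on $(0,T)\times B$, bounded by $L_0$. For every $\zeta_0\in L^2(B)$ there is $h\in L^2((0,T)\times\omega;\R^m)$ with $\|h\|_{L^2}\le e^{C/T}\|\zeta_0\|_{L^2}$ such that the solution of
\begin{equation}\label{null}
\partial_t\zeta-\d\Delta\zeta+\alpha\zeta=h\mathbf 1_\omega,\qquad\zeta|_{\partial B}=0,\qquad\zeta(0)=\zeta_0
\end{equation}
vanishes at time $T$. The constant depends only on $B,\omega,\d$ and $L_0$. All components are controlled, so the case of unequal $d_i$ follows in the same way: add the scalar Carleman inequalities with a common weight and absorb the coupling.

\begin{lem}\label{control}
Given $L_0$ and $s$, there are $M,\theta_*>0$ with the following property. Let $\theta\le\theta_*$ and $T=1/\log(1/\theta)$. Let $\alpha$ be a measurable matrix field on $(0,T)\times(D\sqcup\Gamma)$ bounded by $L_0$, and let $Y_0\in\H$. Then there is $g\in L^2(0,T;H^s(\Gamma))$, depending continuously on $\alpha\in L^\infty$, such that the solution of
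\[
\dot Y+\C Y+\alpha Y=(0,g),\qquad Y(0)=Y_0
\]
satisfies $\|Y(T)\|_\infty\le\theta\|Y_0\|_2$, and $\|g\|_{L^2(0,T;H^s)}\le\theta^{-M}\|Y_0\|_2$.
\end{lem}
\begin{proof}
Assume $\|Y_0\|_2=1$. The control will be supported in $I=(T/3,2T/3)$. Parabolic smoothing gives $\|Y(T/3)\|_\V\le CT^{-1/2}$.

Fix a ball $B\supset\overline D$ and an open set $\omega\Subset B\setminus\overline D$. Extend the bulk component of $Y(T/3)$ to $\zeta_0\in H^1_0(B)$ by a bounded extension operator. Extend the bulk part of $\alpha$ by zero. Let $\zeta$ be the null-controlled solution of \eqref{null} on $I$. Since $e^{1/T}=\theta^{-1}$, the standard parabolic estimate gives
\[
\|\zeta\|_{H^1(I;L^2)}+\|\zeta\|_{C(\overline I;H^1)}\le\theta^{-C}.
\]

Let a superscript $\kappa$ denote convolution in space with an even mollifier of small radius $\kappa$. On $I\times\Gamma$ define
\[
g=\partial_t\zeta^\kappa+\d\,\partial_{\bf n}\zeta^\kappa-\eps\d\Delta_\Gamma\zeta^\kappa+e^{\kappa^2\Delta_\Gamma}(\alpha\zeta^\kappa).
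\]
Then $\|g\|_{L^2(I;H^s)}\le(\kappa\theta)^{-C}$. The pair $\widehat{\zeta^\kappa}$ vanishes at time $2T/3$. It solves the controlled equation on $I$, up to the errors
\[
r_D=\alpha(\zeta^\kappa-\zeta)+\big(\alpha\zeta-(\alpha\zeta)^\kappa\big),\qquad r_\Gamma=(I-e^{\kappa^2\Delta_\Gamma})(\alpha\zeta^\kappa).
\]

Extension by zero maps $H^1(D)$ into $H^{1/4}(\R^N)$. Moving the mollifier onto the test function, we get $\|r_D\|_{H^1(D)^*}\le C\kappa^{1/4}\|\zeta\|_{H^1}$. Also $\|r_\Gamma\|_{H^{-1/2}(\Gamma)}\le C\kappa^{1/2}\|\zeta\|_{H^1}$. By the trace theorem in $H^{3/4}$, the mismatch in $\H$ at time $T/3$ is at most $C\kappa^{1/4}\|\zeta_0\|_{H^1}$. The energy estimate therefore yields
\[
\|Y(2T/3)\|_2\le\kappa^{1/4}\theta^{-C}.
\]
Taking $\kappa$ to be a large power of $\theta$, we obtain $\|Y(2T/3)\|_2\le\theta^2/2$ and $\|g\|_{L^2(I;H^s)}\le\theta^{-M}/2$ for a suitable $M$.

Now replace $g$ by the unique minimizer of the quadratic functional
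\[
\theta^{2M}\|g\|^2_{L^2(I;H^s)}+\theta^{-4}\|Y(2T/3)\|_2^2 .
\]
It depends continuously on $\alpha$. The minimum is at most $1$, so $\|g\|_{L^2(I;H^s)}\le\theta^{-M}$ and $\|Y(2T/3)\|_2\le\theta^2$. On the last third of the interval, Lemma~\ref{kato} gives $\|Y(T)\|_\infty\le CT^{-\nu}\theta^2\le\theta$ for small $\theta$.
\end{proof}

\end{document}
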